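\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\sB{\mathcal B}
\def\sM{\mathcal M}
\def\sS{\mathcal S}
\newcommand{\tiledstrip}[3]{\begin{tikzpicture}[scale=0.95]
\clip (-2.3,-2.9) rectangle (4.3,0.5);
\fill[gray!25] (0,0)--(1,-0.3)--(2,0)--++(#1,-2)--++(-1,-0.3)--++(-1,0.3)--cycle;
\foreach \x in {-6,-4,...,6}{
\draw[very thick] (\x,0)--++(1,-0.3)--++(1,0.3) (\x,-2)--++(1,-0.3)--++(1,0.3);
\draw (\x,0)--++(#1,-2) (\x+1,-0.3)--++(#1,-2);}
\node at (0.6,0.15) {\scriptsize $a^-$};
\node at (1.5,0.15) {\scriptsize $b^-$};
\node at (#1+0.5,-2.45) {\scriptsize $a^+$};
\node at (#1+1.6,-2.45) {\scriptsize $b^+$};
\node at (#1/2+0.5,-1.15) {\scriptsize $P_{#2}$};
\node at (#1/2+1.5,-1.15) {\scriptsize $P_{#3}$};
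\end{tikzpicture}}

\title{Pseudo-Anosov braids with small dilatation\\ from a cycle of parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Hironaka and Kin that the least logarithmic dilatations of pseudo-Anosov braids on $2g+1$ strands, and of hyperelliptic mapping classes of genus $g$, have order $1/g$ and are less than $\log(2+\sqrt3)/g$. We glue $2g+1$ parallelograms in a cycle. A diagonal matrix carries this surface to one that differs from it in only two parallelograms, and the old pair and the new pair form the same annulus.
\end{abstract}

\section{Introduction}

An element of the braid group $\sB(D,s)$ determines a mapping class of the sphere with $s+1$ marked points. When that class is pseudo-Anosov, the braid is called {\it pseudo-Anosov} and is assigned the same dilatation. A mapping class of the closed orientable surface of genus $g$ is {\it hyperelliptic} if it commutes with an involution whose quotient is a sphere; we write $\sM_{g,\mathrm{hyp}}$ for the set of these classes. For a set $\Gamma$ of braids or mapping classes, $\delta(\Gamma)$ denotes the logarithm of the least dilatation of a pseudo-Anosov element of $\Gamma$.

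Penner \cite{Penner} showed that $\delta$ has order $1/g$ for the full mapping class group in genus $g$. Hironaka and Kin \cite{HK} proved the same for $\sB(D,2g+1)$ and $\sM_{g,\mathrm{hyp}}$. Their examples are braids $\sigma_{g-1,g+1}$ whose dilatation is the root $\lambda_g>1$ of
\begin{equation}\label{poly}
t^{2g+1}-2t^{g+1}-2t^g+1.
\end{equation}
We reprove their theorem, together with its explicit estimates.

\begin{thm}\label{main}
For every $g\ge1$, both $\sB(D,2g+1)$ and $\sM_{g,\mathrm{hyp}}$ contain a pseudo-Anosov element with dilatation $\lambda_g$, and
$$
\frac{\log(2+\sqrt3)}{g+1}<\log\lambda_g<\frac{\log(2+\sqrt3)}{g}.
$$
Moreover,
$$
\delta(\sB(D,2g+1))\asymp\frac1g
\qquad\mbox{and}\qquad
\delta(\sM_{g,\mathrm{hyp}})\asymp\frac1g .
$$
\end{thm}

The proof in \cite{HK} finds graph maps for the braids, verifies the criterion of Bestvina and Handel \cite{BH}, and computes characteristic polynomials of transition matrices. Minakawa \cite{Minakawa} independently realized $\lambda_g$ on closed surfaces, using piecewise linear models of return maps to Birkhoff sections of a suspension Anosov flow. His direct approach is the closest in spirit to ours. Kin and Takasawa \cite{KT} recovered the braids from fibrations of the magic $3$-manifold, by means of the Thurston norm and the Teichm\"uller polynomial. Hirose and Kin \cite{HiK} gave a general construction of such sequences, based on the theorems of Thurston and Fried on fibered cones.

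Here we start from the number $\lambda=\lambda_g$ and write down the invariant foliations. The surface is made of parallelograms whose sides are the vectors $v_i=(\lambda^{-i},\lambda^i)$. A diagonal matrix shifts the index $i$ by one, and (\ref{poly}) becomes the relation
$$
v_0+v_{2g+1}=2(v_g+v_{g+1}),
$$
which shows that the shift does not change the surface. The resulting map is pseudo-Anosov by definition. It is the hyperelliptic example, and its quotient is the braid. No train track, transition matrix, or $3$-manifold is needed.

The polynomial (\ref{poly}) is taken from \cite{HK}. Producing a pseudo-Anosov map by stretching and recutting polygons is a classical method; see Veech \cite{Veech}, and \cite[Appendix B]{LT} for small dilatations in low genus. Our recutting is akin to the staircase moves of Delecroix and Ulcigrai \cite{DU}, which extend an induction of Ferenczi and Zamboni. The pattern of a cyclic shift combined with a change on a small subsurface occurs in \cite{Penner} and \cite{HiK}. What we contribute is the particular surface, on which a single recutting suffices for every $g$.

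Section~\ref{prelim} fixes definitions and gives a short proof of a lower bound of Penner's type. Section~\ref{examples} constructs the examples and proves Theorem~\ref{main}. Section~\ref{discussion}, which is not needed for the theorem, extends the construction to even numbers of strands.

\section{Preliminaries}\label{prelim}

\subsection{Pseudo-Anosov maps and braids}\label{defs}

Let $F$ be a closed oriented surface with a finite set $\sS$ of marked points. A {\it flat structure} on $(F,\sS)$ is an atlas on the complement of a finite set, with transition maps $z\mapsto\pm z+c$, such that each omitted point is a cone point of angle $k\pi$. Here $k\ge1$ is an integer, and $k=1$ is allowed only at points of $\sS$. The horizontal and vertical lines form a pair of transverse measured foliations, with $k$ prongs at a point of angle $k\pi$, and every such pair arises in this way.

The usual definition \cite{FLP} therefore reads as follows. An orientation preserving homeomorphism of $(F,\sS)$ is {\it pseudo-Anosov} with {\it dilatation} $\lambda>1$ if, in some flat structure, it is affine with derivative $\pm A$, where
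$$
A=\begin{pmatrix}\lambda^{-1}&0\\0&\lambda\end{pmatrix}.
$$
The same terms apply to its mapping class. Linear Anosov maps of the torus are included.

Collapsing the boundary of the disk $D$ to a point $p_\infty$ sends $\sB(D,s)$ onto the group of mapping classes of $S^2$ that fix $p_\infty$ and preserve a set of $s$ other points \cite{Birman}. So a pseudo-Anosov map of a sphere with $s+1$ marked points, one of which is fixed, gives a pseudo-Anosov braid on $s$ strands with the same dilatation.

\subsection{A lower bound for dilatations}

For the lower bounds in Theorem~\ref{main} one may quote, as in \cite{HK}, Penner's inequality $\log\lambda\ge(\log2)/(12h-12+4n)$ for a surface of genus $h$ with $n$ punctures and negative Euler characteristic \cite{Penner}. To be self-contained, we prove a version with a smaller constant. It combines two known ideas: comparing a shortest curve with its iterates, as in \cite{FLM}, and the fact that nearly shortest saddle connections do not cross (cf.\ \cite[Lemma 3.11]{ABEM}).

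\begin{lem}\label{lower}
Suppose that $m=-\chi(F\setminus\sS)>0$. Then the dilatation of any pseudo-Anosov map $\Phi$ of $(F,\sS)$ satisfies $\log\lambda\ge(\log3)/(18m)$.
\end{lem}

\begin{proof}
Let $Z$ consist of $\sS$ and the points with angle other than $2\pi$, and let $k_x\pi$ be the angle at $x$. By the Gauss--Bonnet formula,
$$
\sum_{x\in\sS}k_x+\sum_{x\in Z\setminus\sS}(k_x-2)=2m.
$$
Thus $1\le|Z|\le2m$, and $-\chi(F\setminus Z)\le3m$. A {\it saddle connection} is a straight segment that meets $Z$ exactly in its endpoints. Saddle connections with disjoint interiors extend to a triangulation with vertex set $Z$, so there are at most $-3\chi(F\setminus Z)\le9m$ of them.

Let $\gamma$ be a shortest saddle connection, and scale the metric so that it has length $1$. The saddle connections $\Phi^k(\gamma)$, $k\in\Z$, have unbounded lengths, so they are all distinct. Two of $\gamma,\dots,\Phi^{9m}(\gamma)$ must therefore cross. Hence $\gamma$ crosses $\Phi^k(\gamma)$ at an interior point $x$, for some $1\le k\le9m$.

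Let $p$ be an endpoint of $\gamma$ at distance at most $1/2$ from $x$ along $\gamma$. No ray from $p$ meets $Z$ again before it has length $1$. Following these rays gives a local isometry from an open cone of radius $1$ to $F$, which sends only the apex into $Z$. Lift $x$ to the cone along $\gamma$, and draw the chord through this point in the direction of $\Phi^k(\gamma)$. Its distance $d$ from the apex satisfies $0<d\le1/2$, so its length is $2\sqrt{1-d^2}\ge\sqrt3$. Its image avoids $Z$ and so is a subsegment of $\Phi^k(\gamma)$, which has length at most $\lambda^k$. Thus $\lambda^{9m}\ge\sqrt3$.
\end{proof}

\section{Main examples}\label{examples}

Fix $g\ge1$, and put
$$
a=g,\qquad b=g+1,\qquad s=a+b=2g+1.
$$

\subsection{The dilatation}

\begin{lem}\label{root}
The polynomial $t^s-2t^a-2t^b+1$ has exactly one real root $\lambda>1$, and $\lambda^a<2+\sqrt3<\lambda^b$.
\end{lem}

\begin{proof}
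The equation is $(t^a-2)(t^b-2)=3$. For $t>1$ both factors exceed $-1$, so at a root both are positive. For $t\ge2^{1/a}$ their product increases from $0$ to $\infty$, so there is exactly one root. At that root the smaller factor is less than $\sqrt3$ and the larger is greater than $\sqrt3$.
\end{proof}

Let $A=\mathrm{diag}(\lambda^{-1},\lambda)$ and $v_i=(\lambda^{-i},\lambda^i)$. These vectors have three properties.
\begin{description}
\item[(V1)] $Av_i=v_{i+1}$.
\item[(V2)] $\det(v_i,v_j)=\lambda^{j-i}-\lambda^{i-j}>0$ for $i<j$.
\item[(V3)] $v_0+v_s=2(v_a+v_b)$.
\end{description}
The second coordinate of (V3) is the equation for $\lambda$, and the first is that equation divided by $\lambda^s$.

\subsection{The surfaces}

For $i<j$, let $P_{i,j}$ be the parallelogram spanned by $v_i$ and $v_j$. Direct its sides by these vectors. A side parallel to $v_i$ is labeled $i^+$ if the parallelogram lies to its left, and $i^-$ if it lies to its right. The other two sides are labeled $j^\pm$ in the same way.

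For $k=0,1$, consider the pairs $i<j$ in $\{k,\dots,k+s-1\}$ with $j-i\in\{a,b\}$. These are exactly the pairs whose difference is $\pm a$ modulo $s$. Since $a$ is prime to $s$, they are the edges of a single cycle of length $s$. Take one parallelogram $P_{i,j}$ for each pair. Each index $i$ then occurs in two parallelograms, and we {\it glue the side $i^+$ of each to the side $i^-$ of the other by a translation}.

The result is a closed, connected, oriented surface $X_k$ with a flat structure. Its cone angles are multiples of $2\pi$, because the gluings are translations. For example, when $g=2$ the two cycles are
$$
\begin{array}{ll}
X_0:& P_{0,2},\ P_{2,4},\ P_{1,4},\ P_{1,3},\ P_{0,3},\\
X_1:& P_{2,5},\ P_{2,4},\ P_{1,4},\ P_{1,3},\ P_{3,5}.
\end{array}
$$

Rotate each parallelogram by $\pi$ about its center. This exchanges the sides $i^+$ and $i^-$, so it respects the gluing and defines an orientation preserving involution $\iota$ of $X_k$.

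\begin{lem}\label{sphere}
The quotient $X_0/\iota$ is a sphere, and the vertices of the parallelograms project to two points, which we call the poles. The double cover $X_0\to X_0/\iota$ is branched over the set $\sS$ of images of the $s$ centers, over exactly one pole $p_\infty$, and nowhere else. The genus of $X_0$ is $g$.
\end{lem}

\begin{proof}
The quotient of $P_{i,j}$ by its rotation is a bigon with sides labeled $i$ and $j$. In $X_0/\iota$ these $s$ bigons are glued side to side in a cycle, compatibly with their orientations. They therefore form a sphere, divided into $s$ lunes between two poles.

The involution exchanges the two edges of $X_0$ with index $i$, so its fixed points are the centers and possibly some vertices. If $r\in\{0,1,2\}$ of the poles are branch points, then $\chi(X_0)=4-(2g+1)-r$. This number is even, so $r=1$ and $\chi(X_0)=2-2g$.
\end{proof}

\subsection{Two tilings of an annulus}

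\begin{prop}\label{recut}
There is a homeomorphism $T:X_1\to X_0$ that is a translation in local charts, maps the vertex set onto the vertex set, and commutes with $\iota$.
\end{prop}

\begin{proof}
The two surfaces use the same parallelograms, except that $P_{0,a}$ and $P_{0,b}$ in $X_0$ are replaced by $P_{a,s}$ and $P_{b,s}$ in $X_1$. We show that the two pairs form the same annulus (see Figure~\ref{fig}).

\begin{figure}[htbp]
\centering
\tiledstrip{2}{0,a}{0,b}\hfill\tiledstrip{-2}{a,s}{b,s}
\caption{The strip $R$, drawn schematically, tiled using $u=v_0$ (left) and $u=-v_s$ (right). Its upper boundary is $L$.}
\label{fig}
\end{figure}

Put $w=v_a+v_b$. Let $L\subset\R^2$ be the infinite broken line with successive vertices
$$
\dots,\ 0,\ v_a,\ w,\ w+v_a,\ 2w,\ \dots .
$$
Its edges are alternately $v_a$ and $v_b$, and $L+w=L$. Let $u$ be either $v_0$ or $-v_s$. By (V2), both $\det(u,v_a)$ and $\det(u,v_b)$ are positive. So every line in the direction $u$ crosses $L$ exactly once, from left to right. It follows that the parallelograms $e+[0,1]u$, where $e$ runs over the edges of $L$, tile the strip between $L$ and $L+u$.

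By (V3), the two choices of $u$ differ by $2w$. They therefore give the same broken line $L+u$ and the same strip $R$. Let $C$ be the annulus $R/\Z w$. The first tiling presents $C$ as $P_{0,a}$ and $P_{0,b}$ glued along their sides $0^\pm$. The second presents it as $P_{a,s}$ and $P_{b,s}$ glued along their sides $s^\pm$. In both cases the boundary edges coming from $L$ are labeled $a^-,b^-$, and those coming from $L+u$ are labeled $a^+,b^+$. Hence $X_0$ and $X_1$ are obtained by attaching the same $s-2$ parallelograms to $C$ in the same way. This identification is $T$, and it matches the vertices.

It remains to compare the involutions on $C$. If $e$ has endpoints $x$ and $y$, the rotation of the tile $e+[0,1]u$ is $z\mapsto x+y+u-z$. For every edge, $x+y\equiv v_a$ modulo $\Z w$. So $\iota$ acts on $C$ by $z\mapsto v_a+u-z$, which is the same map for both choices of $u$.
\end{proof}

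\subsection{The pseudo-Anosov maps}

\begin{proof}[Proof of Theorem~\ref{main}]
By (V1), the matrix $A$ carries $P_{i,j}$ to $P_{i+1,j+1}$. It preserves orientation, so it carries a side $i^\pm$ to a side $(i+1)^\pm$. It thus defines an affine homeomorphism $X_0\to X_1$, which commutes with $\iota$. Composing with $T$, we obtain a homeomorphism
$$
\Phi:X_0\to X_0
$$
that has derivative $A$, commutes with $\iota$, and permutes the vertices. It is pseudo-Anosov with dilatation $\lambda=\lambda_g$. By Lemma~\ref{sphere}, its mapping class lies in $\sM_{g,\mathrm{hyp}}$.

The induced map $\overline\Phi$ of the sphere $X_0/\iota$ preserves the branch set $\sS\cup\{p_\infty\}$ and the pair of poles, so it fixes their only common point $p_\infty$. Since $\iota$ has derivative $-I$, the flat structure descends to the sphere, and an angle $\pi$ can occur only at a branch point. Thus $\overline\Phi$ is a pseudo-Anosov map of $(S^2,\sS\cup\{p_\infty\})$ with dilatation $\lambda_g$. By Section~\ref{defs}, it comes from a braid on $2g+1$ strands.

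The estimates for $\lambda_g$ are those of Lemma~\ref{root}. Finally, apply Lemma~\ref{lower}. We have $m=2g$ for braids on $2g+1$ strands, and $m=2g-2$ for a closed surface of genus $g\ge2$. On the torus we mark a fixed point of the Anosov map and have $m=1$. So for $\Gamma=\sB(D,2g+1)$ and for $\Gamma=\sM_{g,\mathrm{hyp}}$,
\[
\frac{\log3}{36g}\le\delta(\Gamma)\le\log\lambda_g<\frac{\log(2+\sqrt3)}{g}.\qedhere
\]
\end{proof}

\section{Further discussion and questions}\label{discussion}

The construction also realizes the two-parameter family of polynomials found in \cite{KT}.

\begin{prop}\label{general}
Let $a<b$ be coprime positive integers. There is a pseudo-Anosov braid on $s=a+b$ strands whose dilatation is the root $\lambda>1$ of $t^s-2t^a-2t^b+1$.
\end{prop}

\begin{proof}
In constructing $\overline\Phi$, we used the choice $(a,b)=(g,g+1)$ only to find the genus and to single out one pole. In general $\overline\Phi$ still preserves $\sS$ and the pair of poles, and we distinguish the poles by their angles.

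Traverse the cycle of indices by steps $+a$ and $-b$. There are $b$ steps up and $a$ steps down. The corner at the initial point of a side $i^+$ is acute exactly when $i$ is the smaller index of its parallelogram; for a side $i^-$, exactly when $i$ is the larger. So consecutive corners around a pole are both acute or both obtuse exactly when the corresponding steps have the same sign. One pole therefore receives an acute corner from each step up and an obtuse corner from each step down.

Let $\theta_i\in(0,\pi/2)$ be the argument of $v_i$. At that pole, a step from $i$ to $j$ contributes $\theta_j-\theta_i$ if it goes up, and $\pi+\theta_j-\theta_i$ if it goes down. The sum is $a\pi$, which leaves $b\pi$ for the other pole. Hence both poles are fixed. Take the first as $p_\infty$. The second need not be marked, since $b\ge2$.
\end{proof}

The pairs $(2k-1,2k+1)$ and $(2k-1,2k+3)$ give the dilatations of Venzke's braids \cite{Venzke} on $4k$ and $4k+2$ strands. Tsang and Zeng \cite{TZ} show that these values and $\lambda_g$ are the least braid dilatations once the number of strands is large. In particular, the constant $\log(2+\sqrt3)$ in the upper bound cannot be lowered. We expect the braids of Section~\ref{examples} to agree with $\sigma_{g-1,g+1}$ up to conjugacy, full twists, inversion, mirror image and the choice of the pole at infinity. We have neither proved nor used this.

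Without the hyperelliptic condition there are smaller examples, such as those of \cite{Hironaka}, for which $\lambda^g$ tends to $(3+\sqrt5)/2$.

\begin{ques}
Can the examples of \cite{Hironaka} be obtained in the same way, from polygons whose sides form one orbit of a diagonal matrix, by a single recutting?
\end{ques}

\end{document}
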